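\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Graph $3$-manifold groups and the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's theorems that graph $3$-manifold groups are virtually poly-free and belong to the family Lex. Both come from one explicit homomorphism from a finite-index subgroup to the integral Heisenberg group, which shows that these groups are virtually (free-by-cyclic)-by-cyclic. The same conclusions follow for all finitely generated $3$-manifold groups.
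\end{abstract}

\maketitle

\section{Introduction}

Many questions about $3$-manifold groups can be settled by passing to a finite cover that is a fiber bundle. Geometrization and the virtual fibering theorems of Agol \cite{Agol} and Przytycki--Wise \cite{PW2} provide such a cover in the following generality (see also \cite{AFW}).

\begin{theorem}\label{bundles}
A closed, orientable, irreducible $3$-manifold that is not a graph $3$-manifold is finitely covered by a surface bundle over the circle, or by an orientable circle bundle over a closed orientable surface.
\end{theorem}

Some closed graph $3$-manifolds have no such cover (\cite{LW}), so their groups need separate arguments. Sun \cite{Sun} recently supplied these arguments for two properties that are easy to verify for bundles. The purpose of this paper is to give a short common proof of his results.

The first property is virtual poly-freeness. Recall that a {\it poly-free} group is one with a finite subnormal series, ending at the trivial group, whose successive quotients are free. Throughout, free groups may have any rank.

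\begin{theorem}[{\cite[Theorem 1.2]{Sun}}]\label{polyfree}
The fundamental group of every compact graph $3$-manifold is virtually poly-free.
\end{theorem}

The second property was introduced by Bouarich \cite{Bou}. A group belongs to the {\it family Lex} if every epimorphism onto it induces injections on real bounded cohomology (Definition \ref{lexdef}).

\begin{theorem}[{\cite[Theorem 1.4]{Sun}}]\label{lex}
The fundamental group of every compact graph $3$-manifold belongs to the family Lex.
\end{theorem}

Sun states Theorem \ref{lex} for closed manifolds that do not virtually fiber, the other cases being known. Our proof does not distinguish between these cases. Together with Theorem \ref{bundles}, it also gives the general statement.

\begin{corollary}[{\cite[Corollaries 1.3 and 1.5]{Sun}}]\label{all}
Every finitely generated $3$-manifold group is virtually poly-free and belongs to the family Lex.
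\end{corollary}

Theorems \ref{polyfree} and \ref{lex} both follow from Theorem \ref{subgroups}, which produces subgroups
$$\pi_1(M)>G_1\vartriangleright G_2\vartriangleright G_3$$
with $G_1$ of finite index, $G_1/G_2\cong G_2/G_3\cong\Z$, and $G_3$ free. Sun constructs a different sequence for each property. In \cite[Theorem 3.1]{Sun} the first infinite quotient is a finitely generated free group. In \cite[Theorem 7.1]{Sun} there is an extra step of index at most $2$, and the last quotient is a subgroup of $\Q$. Theorem \ref{subgroups} implies both of these statements.

Most of the work in \cite{Sun} goes into the second sequence. It requires a refinement of the matrix equations and covers of Wang and Yu \cite{WY}, a two-parameter family of horizontal surfaces, and an arithmetic lemma on orbits of fractional linear transformations. We replace all of this by the following observation. On each JSJ torus there is an integral cohomology class that is non-zero on both adjacent fibers. These classes need not extend over a Seifert piece $F\times S^1$, because their values on the components of $\partial F$ need not sum to zero. But if we regard them as taking values in the center of the Heisenberg group, then they extend as soon as $F$ has a handle, since every central element is a commutator.

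Using handles to absorb an Euler number is an old idea. It underlies the familiar map from a circle bundle over a closed surface of positive genus to a nilmanifold. With $\widetilde{\mathrm{PSL}}(2,\R)$ as the target, it appears in \cite{EHN} for Seifert manifolds and in \cite{DW} for graph $3$-manifolds. From \cite{Sun} we keep the plan of descending to a free subgroup, the recognition of that subgroup as the group of a non-compact surface (Lemma \ref{free}), and the treatment of free products (Lemma \ref{closure}). We prove both lemmas here, and no result of \cite{Sun} is used.

Section \ref{prelim} fixes notation and gives a criterion for a subgroup to be free. Section \ref{main} constructs the homomorphism to the Heisenberg group and proves Theorem \ref{polyfree}. Theorem \ref{lex} is deduced in Section \ref{lexsection}. Corollary \ref{all} is deduced in Section \ref{allsection}, which is the only place where Theorem \ref{bundles} is needed.

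\section{Preliminary on graph $3$-manifolds}\label{prelim}

\subsection{Simple graph $3$-manifolds}
As in \cite{Sun}, a {\it graph $3$-manifold} $M$ is compact, connected, orientable and irreducible, its boundary is a possibly empty union of tori, its family $\mathcal{T}$ of JSJ tori is non-empty, and the pieces $M_v$ obtained by cutting along $\mathcal{T}$ are all Seifert fibered. We call these pieces {\it vertex manifolds}.

We say that $M$ is {\it simple} if every vertex manifold is a product $M_v=F_v\times S^1$, with $F_v$ a compact orientable surface of positive genus. The following standard fact is \cite[Proposition 4.4]{LW}; see also \cite[Section 2]{PW1}.

\begin{lemma}\label{cover}
Every graph $3$-manifold other than a Sol manifold is finitely covered by a simple graph $3$-manifold.
\end{lemma}

Let $M$ be simple. If $F_v$ has genus $p\geq1$ and $q$ boundary components, then
\begin{equation}\label{presentation}
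\pi_1(M_v)=\big\langle a_1,b_1,\dots,a_p,b_p,c_1,\dots,c_q \ \big|\ [a_1,b_1]\cdots[a_p,b_p]=c_1\cdots c_q\big\rangle\times\langle h_v\rangle.
\end{equation}
Here $h_v$ is the class of the $S^1$-fiber, with either orientation, and the $j$-th boundary torus of $M_v$ has group $\langle c_j,h_v\rangle$. We omit $v$ from the notation for the other generators.

The two sides of a torus $T\in\mathcal{T}$ are boundary tori of vertex manifolds $M_v$ and $M_w$, where $v=w$ is allowed. They give isomorphisms $i_T,i_T'$ from $\pi_1(T)$ onto the groups of these boundary tori. We call $i_T^{-1}(h_v)$ and $(i_T')^{-1}(h_w)$ the {\it two fibers on $T$}. They are linearly independent in $\pi_1(T)\cong\Z^2$. Indeed, otherwise the Seifert fibrations would match along $T$, contrary to the minimality of $\mathcal{T}$.

By van Kampen's theorem, $\pi_1(M)$ is obtained from the free product of the groups $\pi_1(M_v)$ by adding a generator $t_T$ for each $T\in\mathcal{T}$, the relations
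\begin{equation}\label{edge}
t_T\, i_T(u)\, t_T^{-1}=i_T'(u)\qquad (u\in\pi_1(T)),
\end{equation}
and the relations $t_T=1$ for the edges of a maximal tree in the dual graph.

\subsection{Free subgroups}
The next lemma isolates the argument that ends both constructions in \cite{Sun}.

\begin{lemma}\label{free}
Let $M$ be a simple graph $3$-manifold. A subgroup $K<\pi_1(M)$ is free if it satisfies the following two conditions.
\begin{enumerate}
\item $K$ contains no conjugate of $h_v^n$, for any $v$ and any $n\neq0$.
\item For some $v$, the projection of $K\cap\pi_1(M_v)$ to $\pi_1(F_v)$ has infinite index.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat M\to M$ be the cover with group $K$, and cut $\hat M$ along the preimage of $\mathcal{T}$. Each resulting piece $P$ covers some $M_v$. So $P=(\tilde F_v\times\R)/L$, where $\tilde F_v$ is the universal cover of $F_v$, and $L$ is the intersection of $\pi_1(M_v)$ with a conjugate of $K$. By (1), $L$ projects isomorphically onto a subgroup $\bar L<\pi_1(F_v)$. Since $L$ acts on the factor $\R$ by translations, $P$ is a principal $\R$-bundle over the surface $S_P=\tilde F_v/\bar L$. Such a bundle is trivial, so $P\cong S_P\times\R$.

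The maps that paste the pieces back together are therefore homeomorphisms $C\times\R\to C'\times\R$, where $C$ and $C'$ are distinct boundary components of $\bigsqcup_P S_P$. Either both $C$ and $C'$ are lines or both are circles, so the induced homotopy equivalence $C\to C'$ is homotopic to a homeomorphism. Paste the surfaces $S_P$ by these homeomorphisms. Each boundary component is used at most once, so the result is a connected surface $S$. The decompositions of $\hat M$ and $S$ define the same graph of groups, and hence $K\cong\pi_1(S)$.

By (2), some $S_P$ is an infinite cover of $F_v$, and so is non-compact. The quotient map $\bigsqcup_P S_P\to S$ is closed and at most two-to-one, hence proper. Thus $S$ is non-compact, and its fundamental group is free.
\end{proof}

\section{Graph $3$-manifold groups are virtually poly-free}\label{main}

The goal of this section is the following result.

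\begin{theorem}\label{subgroups}
For every compact graph $3$-manifold $M$, there are subgroups
$$\pi_1(M)>G_1\vartriangleright G_2\vartriangleright G_3$$
with the following properties.
\begin{enumerate}
\item $G_1$ has finite index in $\pi_1(M)$.
\item $G_1/G_2\cong\Z$ and $G_2/G_3\cong\Z$.
\item $G_3$ is free.
\end{enumerate}
\end{theorem}

We will pull these subgroups back from the integral Heisenberg group
$$H=\langle x,y,z\mid [x,y]=z,\ [x,z]=[y,z]=1\rangle.$$
Every element of $H$ has a unique expression $x^iy^jz^k$. The subgroup $\langle y,z\rangle\cong\Z^2$ is normal with infinite cyclic quotient, and $[x,y^m]=z^m$ for all $m\in\Z$.

\begin{proposition}\label{heisenberg}
Let $M$ be a simple graph $3$-manifold. There are an integer $d>0$ and a homomorphism $\rho:\pi_1(M)\to H$ such that, for every $v$, the generators $h_v$ and $a_1$ in \eqref{presentation} satisfy $\rho(h_v)=z^d$ and $\rho(a_1)=x$.
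\end{proposition}

\begin{proof}
The two fibers on a torus $T\in\mathcal{T}$ are linearly independent, so some homomorphism $\pi_1(T)\to\Q$ sends both of them to $1$. Multiply these finitely many homomorphisms by a common denominator $d>0$. This gives homomorphisms $\phi_T:\pi_1(T)\to\Z$ that send both fibers to $d$.

Fix $v$. If the $j$-th boundary torus of $M_v$ is a side of $T\in\mathcal{T}$, use this side to regard $c_j$ as an element of $\pi_1(T)$, and put $m_j=\phi_T(c_j)$. If it lies in $\partial M$, put $m_j=0$. Let $m=m_1+\cdots+m_q$, and define $\rho_v:\pi_1(M_v)\to H$ by
$$h_v\mapsto z^d,\qquad c_j\mapsto z^{m_j},\qquad a_1\mapsto x,\qquad b_1\mapsto y^m,\qquad a_i,b_i\mapsto1\quad(i\geq2).$$
The relations in \eqref{presentation} are respected, because $z^d$ is central and
$$[x,y^m]=z^m=z^{m_1}\cdots z^{m_q}.$$

If $T$ lies between $M_v$ and $M_w$, then $\rho_v\circ i_T$ and $\rho_w\circ i_T'$ both equal $u\mapsto z^{\phi_T(u)}$. So the relations \eqref{edge} are respected when every $t_T$ is sent to $1$, and the maps $\rho_v$ combine to the required homomorphism $\rho$.
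\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroups}]
A Sol manifold is finitely covered by a torus bundle over the circle, and in this case we take the sequence $\Z^2\rtimes\Z\vartriangleright\Z^2\vartriangleright\Z$. Suppose from now on that $M$ is not a Sol manifold.

{\bf Step I.} Construction of the subgroups.

Let $G_1$ be the group of a simple finite cover of $M$ (Lemma \ref{cover}); the notation of \eqref{presentation} now refers to this cover. Take $\rho:G_1\to H$ from Proposition \ref{heisenberg}, and set
$$G_2=\rho^{-1}(\langle y,z\rangle),\qquad G_3=\rho^{-1}(\langle y\rangle).$$
Then $G_1\vartriangleright G_2\vartriangleright G_3$, and the two quotients embed in $H/\langle y,z\rangle\cong\Z$ and $\langle y,z\rangle/\langle y\rangle\cong\Z$, respectively. Both quotients are non-trivial, since $a_1\in G_1\setminus G_2$ and $h_v\in G_2\setminus G_3$. So both are infinite cyclic.

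{\bf Step II.} Freeness of $G_3$.

We check the two conditions of Lemma \ref{free}. For $n\neq0$, every conjugate of $h_v^n$ is sent to $z^{dn}\notin\langle y\rangle$, which gives (1). For $k\neq0$ and any $n$, we have $\rho(a_1^kh_v^n)=x^kz^{dn}\notin\langle y\rangle$. So the projection of $G_3\cap\pi_1(M_v)$ to $\pi_1(F_v)$ contains no positive power of $a_1$, which gives (2). Hence $G_3$ is free.
\end{proof}

The series $G_1\vartriangleright G_2\vartriangleright G_3\vartriangleright\{1\}$ has free quotients, so Theorem \ref{polyfree} follows.

\begin{remark}
The kernel of $\rho$ lies in $G_3$, so it is free. Thus, apart from Sol manifolds, graph $3$-manifolds have virtually free-by-nilpotent groups. Also, when $M$ is closed, one cyclic quotient would not suffice in Theorem \ref{subgroups}: the group $G_1$ has cohomological dimension $3$, while a free-by-$\Z$ group has cohomological dimension at most $2$.
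\end{remark}

\section{Graph $3$-manifold groups are Lex}\label{lexsection}

We write $H_b^n$ for bounded cohomology with trivial real coefficients. The following notion comes from \cite{Bou}, and its name from \cite{FLM}.

\begin{definition}\label{lexdef}
A group $\Gamma$ belongs to the {\it family Lex} if $\psi^*:H_b^n(\Gamma)\to H_b^n(\Lambda)$ is injective for every epimorphism of groups $\psi:\Lambda\to\Gamma$ and every $n$.
\end{definition}

We need two basic facts about this family.

\begin{proposition}[{\cite{Bou}}]\label{bouarich}
Every free group belongs to Lex. Moreover, a group $\Gamma$ belongs to Lex if it has a subgroup $\Gamma'$ in Lex that either has finite index, or is normal with amenable quotient.
\end{proposition}

The first fact holds because an epimorphism onto a free group splits. For the second, averaging over $\Gamma/\Gamma'$ shows that the restriction $H_b^n(\Gamma)\to H_b^n(\Gamma')$ is injective. Its composition with the injection $H_b^n(\Gamma')\to H_b^n(\psi^{-1}(\Gamma'))$ factors through $\psi^*$, so $\psi^*$ is injective.

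\begin{proof}[Proof of Theorem \ref{lex}]
Take the subgroups given by Theorem \ref{subgroups}. Since $\Z$ is amenable, Proposition \ref{bouarich} shows in turn that $G_3$, $G_2$, $G_1$ and $\pi_1(M)$ belong to Lex.
\end{proof}

\section{All finitely generated $3$-manifold groups have both properties}\label{allsection}

To treat the two properties at once, we give a name to the structure found in Theorem \ref{subgroups}.

\begin{definition}
Let $\mathcal{C}_0$ be the class of free groups. Let $\mathcal{C}_{n+1}$ be the class of groups that admit a homomorphism to $\Z$, possibly trivial, with kernel in $\mathcal{C}_n$.
\end{definition}

In particular, $\mathcal{C}_n\subset\mathcal{C}_{n+1}$. A group that is virtually in $\mathcal{C}_n$ is virtually poly-free, and it belongs to Lex by Proposition \ref{bouarich}. So Corollary \ref{all} is a consequence of the following statement.

\begin{theorem}\label{allsubgroups}
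Every finitely generated $3$-manifold group is virtually in $\mathcal{C}_2$.
\end{theorem}

The proof uses a variant of \cite[Lemma 8.3]{Sun}.

\begin{lemma}\label{closure}
Let $n\geq0$.
\begin{enumerate}
\item The class $\mathcal{C}_n$ is closed under subgroups and arbitrary free products.
\item The class of groups that are virtually in $\mathcal{C}_n$ is closed under subgroups and finite free products.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Kurosh subgroup theorem, a normal subgroup $N$ of a free product $*_\lambda A_\lambda$ is a free product of a free group and conjugates of the groups $N\cap A_\lambda$.

Item (1) holds for $n=0$, and we argue by induction. For a subgroup of a group in $\mathcal{C}_{n+1}$, restrict the homomorphism to $\Z$. For a free product, homomorphisms $A_\lambda\to\Z$ with kernels in $\mathcal{C}_n$ combine to a homomorphism $*_\lambda A_\lambda\to\Z$. Its kernel is a free product of groups in $\mathcal{C}_n$, so it is in $\mathcal{C}_n$.

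In item (2), the claim about subgroups follows from (1). If $A$ and $B$ are virtually in $\mathcal{C}_n$, then by (1) they have finite-index normal subgroups $A_1$ and $B_1$ in $\mathcal{C}_n$. The kernel of $A*B\to A/A_1\times B/B_1$ has finite index. It is a free product of a free group and conjugates of $A_1$ and $B_1$, so it is in $\mathcal{C}_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allsubgroups}]
Consider a connected $3$-manifold $M$ with $\pi_1(M)$ finitely generated. We are free to replace $M$ by a finite cover.

{\bf Step I.} $M$ is closed, orientable and irreducible.

Theorem \ref{subgroups} handles graph $3$-manifolds. By Theorem \ref{bundles}, we may therefore assume that $M$ is a $\Sigma$-bundle over the circle or an orientable circle bundle over $\Sigma$, for a closed, connected, orientable surface $\Sigma$. If $\Sigma=S^2$, then $\pi_1(M)$ is cyclic and we are done. Otherwise, choose an epimorphism $\pi_1(\Sigma)\to\Z$. Its kernel $E$ is the group of a non-compact surface, so it is free.

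For a $\Sigma$-bundle, the projection to the circle gives a homomorphism $\pi_1(M)\to\Z$ with kernel $\pi_1(\Sigma)\in\mathcal{C}_1$. For a circle bundle, the kernel of $\pi_1(M)\to\pi_1(\Sigma)\to\Z$ is a central extension of the free group $E$ by $\Z$, so it is $E\times\Z\in\mathcal{C}_1$. In both cases, $\pi_1(M)\in\mathcal{C}_2$.

{\bf Step II.} $M$ is closed and orientable.

By the prime decomposition, $\pi_1(M)$ is a finite free product of copies of $\Z$ and groups from Step I. So Lemma \ref{closure} (2) applies.

{\bf Step III.} $M$ is arbitrary.

After passing to a double cover if necessary, $M$ is orientable. By Scott's core theorem \cite{Sco}, we may also assume that $M$ is compact without changing its fundamental group. If $M$ is closed, Step II applies. If not, the double $DM$ is closed and orientable, and it retracts onto $M$. Hence $\pi_1(M)$ embeds in $\pi_1(DM)$, and we conclude by Step II and Lemma \ref{closure} (2).
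\end{proof}

\begin{thebibliography}{EHN}

\bibitem[Ago]{Agol}
I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[AFW]{AFW}
M. Aschenbrenner, S. Friedl and H. Wilton, {\it $3$-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2015.

\bibitem[Bou]{Bou}
A. Bouarich, {\it Exactitude \`a gauche du foncteur $H_b^n(-,\R)$ de cohomologie born\'ee r\'eelle}, Ann. Fac. Sci. Toulouse Math. (6) 10 (2001), no. 2, 255--270.

\bibitem[DW]{DW}
P. Derbez and S. Wang, {\it Finiteness of mapping degrees and $\mathrm{PSL}(2,\R)$-volume on graph manifolds}, Algebr. Geom. Topol. 9 (2009), 1727--1749.

\bibitem[EHN]{EHN}
D. Eisenbud, U. Hirsch and W. Neumann, {\it Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. 56 (1981), 638--660.

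\bibitem[FLM]{FLM}
F. Fournier-Facio, C. L\"oh and M. Moraschini, {\it Bounded cohomology and binate groups}, J. Aust. Math. Soc. 115 (2023), 204--239.

\bibitem[LW]{LW}
J. Luecke and Y.-Q. Wu, {\it Relative Euler number and finite covers of graph manifolds}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1, Amer. Math. Soc., 1997, 80--103.

\bibitem[PW1]{PW1}
P. Przytycki and D. T. Wise, {\it Graph manifolds with boundary are virtually special}, J. Topol. 7 (2014), 419--435.

\bibitem[PW2]{PW2}
P. Przytycki and D. T. Wise, {\it Mixed $3$-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem[Sco]{Sco}
G. P. Scott, {\it Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) 7 (1973), 246--250.

\bibitem[Sun]{Sun}
H. Sun, {\it Two aspects of graph $3$-manifold groups}, preprint (2026), arXiv:2607.04326.

\bibitem[WY]{WY}
S. Wang and F. Yu, {\it Graph manifolds with non-empty boundary are covered by surface bundles}, Math. Proc. Cambridge Philos. Soc. 122 (1997), 447--455.

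\end{thebibliography}

\end{document}
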